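# A direct proof of the Wagner–Viswanath–Kulkarni theorem on sequence probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wagner, Viswanath and Kulkarni showed how to estimate the probability of an i.i.d. string of length $n$ when every letter has an unknown probability of order $1/n$. We give a short, self-contained proof of their theorem and of its two-sample version. If the letter counts are replaced by independent Poisson variables, the estimation error becomes a sum of independent terms whose mean has a closed form. Undoing the replacement multiplies probabilities by at most $e^2n$, and Markov's inequality for the sixth moment absorbs this factor. The proof needs no martingale inequality, no Poisson limit theorem and no consistency theorem for the Good–Turing estimator. It also gives a smaller error bound.

## 1. The theorem

All logarithms are natural. Fix $0<\check c\le\hat c$. For each $n$, let $p_n,q_n$ be distributions on a finite alphabet $\Omega_n$ such that

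$$
t_\omega:=np_n(\omega)\in[\check c,\hat c],\qquad s_\omega:=nq_n(\omega)\in[\check c,\hat c]\qquad(\omega\in\Omega_n). \tag{1}
$$

In particular $|\Omega_n|\le n/\check c$. Let $P_n$ be the law of $(t_\omega,s_\omega)$ when $\omega\sim p_n$.

We observe independent strings $x_1,\dots,x_n$ and $y_1,\dots,y_n$, drawn i.i.d. from $p_n$ and $q_n$ respectively. The samples for different $n$ may depend on one another in any way. Let $X_\omega$ and $Y_\omega$ count the occurrences of $\omega$ in the two strings, and put

$$
\varphi_k=\#\{\omega:X_\omega=k\},\qquad \varphi_{k,j}=\#\{\omega:X_\omega=k,\ Y_\omega=j\}.
$$

Write

$$
\bar c=\frac{\hat c+\check c}{2},\qquad \rho=\frac{\hat c-\check c}{\hat c+\check c},\qquad c=\max(|\log\check c|,|\log\hat c|).
$$

Fix integers $K,M\ge0$, and let

$$
L(t)=\log\bar c-\sum_{m=1}^M\frac{(1-t/\bar c)^m}{m}=\sum_{\ell=0}^M a_\ell t^\ell
$$

be the Taylor polynomial of the logarithm at $\bar c$. The estimators of [1] are built from

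$$
\gamma_k^M=\sum_{\ell=0}^M a_\ell\frac{(k+\ell)!}{k!}\,\frac{(k+\ell+1)\varphi_{k+\ell+1}}{n},\qquad
\tilde\gamma_k^M=\sum_{\ell=0}^M a_\ell\frac{(k+\ell)!}{k!}\sum_{j=1}^n\frac{j\varphi_{k+\ell,j}}{n}.
$$

Expanding $(1-t/\bar c)^m=\sum_\ell\binom m\ell(-\bar c)^{-\ell}t^\ell$ recovers the formulas as printed in [1]. The estimation errors are

$$
D_n=\frac1n\sum_{i=1}^n\log(np_n(x_i))-\sum_{k=0}^K\gamma_k^M,\qquad
\tilde D_n=\frac1n\sum_{i=1}^n\log(np_n(y_i))-\sum_{k=0}^K\tilde\gamma_k^M.
$$

**Theorem.** *Assume (1), and set*

$$
\eta=\frac{\bar c}{\check c}\,\frac{\rho^{M+1}}{M+1}+\frac{c\,\hat c^{K+1}}{(K+1)!}.
$$

*Then $\limsup_n|D_n|\le\eta$ and $\limsup_n|\tilde D_n|\le\eta$ almost surely. If $P_n$ converges weakly, then $D_n$ and $\tilde D_n$ converge almost surely to constants.*

## 2. Previous results and what is new

The main theorem of Wagner, Viswanath and Kulkarni [1, Theorem 3] assumes (1) and the weak convergence of $P_n$. It states that $\lim_n|D_n|\le\epsilon$ almost surely whenever

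$$
\max\left(\frac{e^{\hat c}\,\bar c}{\check c}\,\rho^{M+1},\ \frac{c\,\hat c^{K+1}}{(K+1)!}\right)\le\frac\epsilon2. \tag{2}
$$

Their Theorem 4 states the same for $\tilde D_n$. Condition (2) implies $\eta\le\epsilon$, so the theorem above contains both statements, including the existence of the limits.

The shortest earlier proof that I know is the one outlined in [1]. Including the results it imports, it has four parts.

1. An equipartition theorem for the log-probability, proved with the Azuma–Hoeffding inequality [1, Lemmas 1–2].
2. Convergence of the means of the Good–Turing statistics $(k+1)\varphi_{k+1}/n$, proved with the binomial-to-Poisson limit and Skorokhod's representation theorem [2, Lemma 3].
3. Concentration of those statistics, again by Azuma–Hoeffding [2, Lemma 4].
4. An estimate for the limit of each $\gamma_k^M$ [1, Lemma 3], followed by a summation over $k$.

The summation and the proof of the two-sample theorem are omitted in [1].

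The journal paper [3] obtains consistent series estimators with growing cutoffs. As described in [4, Sections I and IV], it too develops the convergence and concentration of the Good–Turing statistics. Ohannessian, Tan and Dahleh [4] combine that convergence with the theory of mixture estimation. They treat a much larger class of functionals, but with different estimators.

**What is new** is the proof. It treats the whole error as one sum over letters, and it replaces parts 1–3 by one exact expectation and one moment bound. The same argument covers one and two samples. Its only general tools are the inequalities of Hölder, Minkowski and Markov and the Borel–Cantelli lemma. The proof also replaces the factor $e^{\hat c}$ in (2) by $1/(M+1)$, and shows that the error bound does not require $P_n$ to converge.

The individual devices are known. The estimator and the use of the Taylor polynomial are from [1]. The multinomial–Poisson comparison in Step 3 is standard for balls and bins [5, Section 5.4], and we prove it below. Poisson counts are used for convergence in probability on large alphabets in [6], and together with polynomial approximation for entropy estimation in [7]. Proving a strong law from an even moment goes back to Cantelli.

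## 3. Proof

Define a finitely supported function on the integers by

$$
g(j)=\sum_{k=0}^K\sum_{\ell=0}^M a_\ell\,\frac{(k+\ell)!}{k!}\,\mathbf 1\{j=k+\ell\}.
$$

Grouping the terms of each error by letter gives

$$
D_n=\frac1n\sum_\omega X_\omega\bigl[\log t_\omega-g(X_\omega-1)\bigr],\qquad
\tilde D_n=\frac1n\sum_\omega Y_\omega\bigl[\log t_\omega-g(X_\omega)\bigr]. \tag{3}
$$

Let $U_\omega\sim\mathrm{Poisson}(t_\omega)$ and $V_\omega\sim\mathrm{Poisson}(s_\omega)$ all be independent. Let $D_n^*$ and $\tilde D_n^*$ be the expressions (3) with $U,V$ in place of $X,Y$.

### Step 1. The Poisson means

Let $N\sim\mathrm{Poisson}(t)$ and $F(t)=\Pr(N\le K)$. The factorial $(k+\ell)!$ in $g$ cancels the one in $\Pr(N=k+\ell)$, so

$$
E\,g(N)=\sum_{k=0}^K\sum_{\ell=0}^M a_\ell\frac{e^{-t}t^{k+\ell}}{k!}=L(t)F(t).
$$

Also $E[Ng(N-1)]=t\,E\,g(N)$, because $j\Pr(N=j)=t\Pr(N=j-1)$. Hence, with $\beta(t)=\log t-L(t)F(t)$,

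$$
m_n:=ED_n^*=\sum_\omega p_n(\omega)\beta(t_\omega),\qquad
\tilde m_n:=E\tilde D_n^*=\sum_\omega q_n(\omega)\beta(t_\omega). \tag{4}
$$

### Step 2. The means are small

For $t\in[\check c,\hat c]$ we have $|1-t/\bar c|\le\rho$, and $1-\rho=\check c/\bar c$. The logarithmic series therefore gives

$$
|\log t-L(t)|\le\sum_{m>M}\frac{\rho^m}{m}\le\frac{\bar c}{\check c}\,\frac{\rho^{M+1}}{M+1}.
$$

Since $(K+1+j)!\ge(K+1)!\,j!$, we also have

$$
1-F(t)=e^{-t}\sum_{j\ge0}\frac{t^{K+1+j}}{(K+1+j)!}\le\frac{\hat c^{K+1}}{(K+1)!}.
$$

Now

$$
\beta(t)=F(t)\bigl(\log t-L(t)\bigr)+\bigl(1-F(t)\bigr)\log t, \tag{5}
$$

so $|\beta(t)|\le\eta$. By (4), $|m_n|\le\eta$ and $|\tilde m_n|\le\eta$.

### Step 3. The errors stay close to these means

Each of $nD_n^*$ and $n\tilde D_n^*$ is a sum of independent terms $Z_\omega$. These are bounded in absolute value by $BU_\omega$ and $BV_\omega$ respectively, where $B=c+\max|g|$. The sixth moment of a Poisson variable is a polynomial in its mean, so $\|U_\omega\|_6,\|V_\omega\|_6\le\mu$ for a constant $\mu$ depending only on $\hat c$. Thus $W_\omega=Z_\omega-EZ_\omega$ satisfies $\|W_\omega\|_6\le2B\mu$.

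Expand $E(\sum_\omega W_\omega)^6$. A term vanishes if some letter occurs in it exactly once. Every other term involves at most three letters, so there are at most $3^6|\Omega_n|^3\le3^6(n/\check c)^3$ such terms. Each is at most $(2B\mu)^6$ by Hölder's inequality. For every $\delta>0$, Markov's inequality now gives

$$
\Pr(|D_n^*-m_n|>\delta),\ \ \Pr(|\tilde D_n^*-\tilde m_n|>\delta)\ \le\ \frac{(6B\mu/\delta)^6}{\check c^{\,3}n^3}. \tag{6}
$$

We return to the true counts. For every vector $u$ of nonnegative integers with sum $n$,

$$
\Pr(X=u)=n!\prod_\omega\frac{p_n(\omega)^{u_\omega}}{u_\omega!}
=\frac{n!\,e^n}{n^n}\Pr(U=u)\le e\sqrt n\,\Pr(U=u).
$$

The last inequality is the trapezoid bound $\log n!-\tfrac12\log n\le\int_1^n\log v\,dv$ for the concave function $\log$. For all other $u$ we have $\Pr(X=u)=0$. The same comparison holds for $Y$ and $V$.

By independence, every set of outcomes is at most $e^2n$ times as likely for $(X,Y)$ as for $(U,V)$. So (6) yields

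$$
\Pr(|D_n-m_n|>\delta),\ \ \Pr(|\tilde D_n-\tilde m_n|>\delta)\ \le\ \frac{e^2(6B\mu/\delta)^6}{\check c^{\,3}n^2}. \tag{7}
$$

This is summable in $n$. By the Borel–Cantelli lemma, applied for each rational $\delta>0$, both $D_n-m_n$ and $\tilde D_n-\tilde m_n$ tend to zero almost surely. Together with Step 2, this proves the first assertion.

Finally, (4) says that

$$
m_n=\int\beta(t)\,dP_n(t,s),\qquad \tilde m_n=\int\frac st\,\beta(t)\,dP_n(t,s).
$$

Both integrands are continuous on $[\check c,\hat c]^2$. Hence $m_n$ and $\tilde m_n$ converge if $P_n$ converges weakly, which proves the second assertion. $\blacksquare$

## 4. Two consequences of the same argument

Steps 1 and 3 hold for any polynomial $L$, and (7) is valid for each $n$ separately.

**The equipartition theorems.** Take $L=0$, so that $g=0$ and $\beta=\log$. If $P_n$ converges weakly to $P$, then almost surely

$$
\frac1n\sum_{i=1}^n\log(np_n(x_i))\to\int\log t\,dP,\qquad
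\frac1n\sum_{i=1}^n\log(np_n(y_i))\to\int\frac st\log t\,dP.
$$

These are Theorems 1 and 2 of [1].

**Vanishing error without knowing $\check c$ or $\hat c$.** Estimators whose error tends to zero were given in [3, 4]. The proof above provides one as well.

**Corollary.** *For $n\ge2$ let $r=\lceil(\log n)^{1/4}\rceil$. In the estimators, take $K=M=r^2$ and replace $\bar c$ by $r$. Under (1) alone, $D_n\to0$ and $\tilde D_n\to0$ almost surely.*

*Proof.* Once $r\ge\hat c$, we have $0\le1-t/r\le1-\check c/r$ on $[\check c,\hat c]$. The Taylor remainder is then at most $(r/\check c)(1-\check c/r)^{r^2}$. By (5),

$$
\sup_{[\check c,\hat c]}|\beta|\le\frac r{\check c}\,e^{-\check c r}+\frac{c\,\hat c^{\,r^2+1}}{(r^2+1)!}\longrightarrow0.
$$

Hence $m_n\to0$ and $\tilde m_n\to0$.

Next, $\sum_\ell|a_\ell|\le\log r+2^{M+1}$, and $(k+\ell)!/k!\le(2M)^M$ for $k,\ell\le M$. Since $M=O(\sqrt{\log n})$,

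$$
B\le c+(2M)^M\bigl(\log r+2^{M+1}\bigr)=n^{o(1)}.
$$

The bound (7) is therefore still summable, and the Borel–Cantelli lemma finishes the proof. $\blacksquare$
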